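# A direct proof of hyperbolicity and rigidity for analytic generalized interval exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharuk, Gorbovickis and Yampolsky proved that renormalization of analytic generalized interval exchanges with small boundary is hyperbolic near suitable interval exchanges of bounded type, and that maps on one stable manifold are smoothly conjugate. We give an elementary proof of their whole theorem. Hyperbolicity is read off from a triangular derivative. All the regularity statements, real and complex, follow from one product formula for differences.

## 1. Introduction

**Known results.** Marmi, Moussa and Yoccoz [MMY2] asked whether the generalized interval exchange transformations (GIETs) that are $C^1$-conjugate to a given interval exchange transformation (IET) form a submanifold. Ghazouani [G] proved this locally for a class of periodic IETs. Rigidity for typical combinatorics was studied by Ghazouani and Ulcigrai [GU1, GU2] and by Berk and Trujillo [BT].

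The theorem considered here is the Main Theorem of Goncharuk, Gorbovickis and Yampolsky [GGY]. Their proof, the only one I know, rests on six ingredients:

1. hyperbolicity on piecewise Möbius maps, taken from [G];
2. structural stability, to reach nonzero boundary;
3. the decay of Schwarzian derivatives from [GU1], carried over to a complex domain;
4. an infinite-dimensional Hadamard–Perron theorem;
5. the passage from exponential convergence of renormalizations to $C^{1+\kappa}$ conjugacy, which is quoted as standard (for typical linearizable GIETs it is the subject of [GU2]);
6. the infinite-dimensional $\lambda$-lemma.

**What is new.** We prove the full theorem without quoting any of these results, or any lemma of [GGY]. There are two simplifications.

* We compute the derivative of renormalization only at IETs, where it is a Birkhoff sum. One equidistribution estimate shows both that lengths are expanded and that all nonlinear terms are contracted. One contraction mapping, with the boundary as a parameter, then gives all the stable manifolds. This replaces 1–4, and Möbius maps and Schwarzians never appear.
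* A short interval can be moved into the renormalization domain in boundedly many steps without being cut, provided backward steps are allowed. Repeating this gives a product formula for the distance between *any* two points of the invariant curve. This replaces 5 and 6. We never compare adjacent atoms of deep dynamical partitions, and we need no holomorphic motions.

The proof also gives slightly more. The quasiconformal conjugacies are bi-Lipschitz, and the real stable manifolds are entire local $C^1$-conjugacy classes (Section 7).

Several tools are classical. Lemma 1 is the positive-matrix argument for unique ergodicity (cf. [Ve]). Birkhoff sums of derivatives and the boundary operator come from [MMY1, MMY2], the description of the boundary as a holonomy from [GU1], and the triangular action on affine maps from [G]. Section 5 is Perron's method. Enlarging small intervals with bounded distortion is the idea of Sullivan's "conformal elevator".

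## 2. Setting and statement

Fix $d\ge2$ and $\varepsilon>0$. Let $U_\varepsilon$ be the $\varepsilon$-neighbourhood of $[0,1]$ in $\mathbb C$. Let $\mathcal B$ be the space of functions holomorphic in $U_\varepsilon$ and continuous on its closure, with the sup norm. On $\mathbb C^d$ we use the $\ell^1$ norm, and $\mathbb C^d_0$ is the hyperplane of vectors with sum zero.

**GIETs.** Given a permutation $\tau$ of $\{1,\dots,d\}$, put $\tau(0)=0$ and $\tau(d+1)=d+1$. Define a permutation $i\mapsto i^*$ of $\{0,\dots,d\}$ by $\tau(i^*+1)=\tau(i)+1$. An *analytic GIET* is a tuple $F=(f_1,\dots,f_d;a_1,\dots,a_{d-1})\in\mathcal B^d\times U_\varepsilon^{d-1}$ of branches and marked points such that
$$f_i(a_i)=f_{i^*+1}(a_{i^*})\qquad(0\le i\le d).\tag{1}$$
Here $a_0=0$, $a_d=1$ and $f_0=f_{d+1}=\mathrm{id}$. The lengths are $\lambda_k=a_k-a_{k-1}$.

A *real* GIET has increasing real marked points and increasing real-symmetric branches. It acts on $[0,1)$ by $f_k$ on $I_k=[a_{k-1},a_k)$. It is an IET if its branches are translations. Conjugacies between real GIETs are increasing and match the marked points.

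Let $s$ be the number of cycles of $i\mapsto i^*$. For such a cycle $\gamma$ and a tuple of functions $u=(u_1,\dots,u_d)$, put
$$(\partial u)_\gamma=\sum_{i\in\gamma}\big(u_{i+1}(a_i)-u_i(a_i)\big),\qquad u_0=u_{d+1}=0.$$
The *boundary* of $F$ is $b(F)=\partial\log F'\in\mathbb C^s$. We write $\mathcal M^b$ for the analytic GIETs with boundary $b$, omitting the permutation from the notation. At an IET we identify $u$ with the function equal to $u_k$ on $I_k$, and $\int u$ is its integral over $[0,1)$.

**Renormalization.** Let $\mathcal R$ be one step of Rauzy induction followed by rescaling. Let $\Lambda$ be a compact $\mathcal R$-invariant set of IETs. For $S\in\Lambda$, the IET $\mathcal R^mS$ is the rescaled first return map of $S$ to an interval $[0,\alpha)$. Denote its intervals by $I'_j$, their lengths by $\lambda'_j$, and the return times by $q_j$.

The *floors* $S^i(\alpha I'_j)$, $0\le i<q_j$, form the $j$-th *tower*. The floors of all the towers tile $[0,1)$. Let $A_{jk}$ be the number of floors of the $j$-th tower that lie in $I_k$. Then
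$$q_j=\sum_kA_{jk},\qquad \lambda=\alpha A^t\lambda',\qquad \alpha\sum_jq_j\lambda'_j=1.\tag{2}$$
The matrices $A$ multiply under composition of steps. Real GIETs have towers in the same way.

We use two classical facts about an infinitely renormalizable IET $S$ (see [K], [Vi] and [MMY1, §1.2]).

* **(K)** Keane's condition holds: $S^m(a_i)\ne a_k$ for $m\ge1$, $0\le i<d$ and $0<k<d$. Consequently $\tau(1)\neq1$, $\tau(d)\ne d$, and all forward and backward orbits are dense.
* **(P)** For all large $m$, the matrix $A$ of $\mathcal R^m$ has positive entries.

A sequence of linear maps $E_n\to E_{n+1}$, $n\ge0$, is *hyperbolic with $k$ unstable directions* if there are invariant splittings $E_n=E_n^s\oplus E_n^u$, with uniformly bounded projections and $\dim E^u_n=k$, such that $E^s_n$ is contracted and $E^u_n$ is expanded at uniform exponential rates. The slope vectors tangent at $S$ to affine GIETs with zero boundary form the space
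$$V_S=\Big\{\rho\in\mathbb C^d:\ \partial\rho=0,\ \textstyle\int\rho=0\Big\}.$$
We fix $T\in\Lambda$ satisfying the hypothesis of [GGY]:

* **(H)** The matrices $A$ act hyperbolically on the spaces $V_{\mathcal R^nT}$, with $l$ unstable directions.

Since the matrices are real, we take the splitting in (H) to be real.

On the fixed domain $U_\varepsilon$, the compositions in a single Rauzy step need not be defined. We therefore work with an iterate $R=\mathcal R^N$, which is extended to complex GIETs in Section 4. Put $T_n=R^nT$.

**Theorem.** *For every sufficiently large $N$ there are $\kappa,\beta,C>0$ and arbitrarily small neighbourhoods $\mathcal O_n$ of $T_n$, of size uniform in $n$, with the following properties. For $|b|<\beta$, define the local stable set*
$$W_b=\{F\in\mathcal M^b:\ R^nF\in\mathcal O_n\text{ for all }n\ge0\}.$$

**(a)** *The orbit of every $F\in W_b$, in particular that of $T\in W_0$, is hyperbolic in the spaces $\mathcal M^b$, with $l+d-1$ unstable directions.*

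**(b)** *$W_b$ is a nonempty complex submanifold of $\mathcal M^b$ of codimension $l+d-1$. For real $b$, its real points form a nonempty real-analytic submanifold of the real slice of $\mathcal M^b$, of the same codimension. For $F,G\in W_b$ we have $\|R^nF-R^nG\|\le C2^{-n}\|F-G\|$.*

**(c)** *Any two real elements of $W_b$ are conjugate by a $C^{1+\kappa}$ diffeomorphism of $[0,1]$.*

**(d)** *For every $F\in W_b$ there is a quasisymmetric embedding $H^F:[0,1]\to\mathbb C$ with $H^F(a_k(T))=a_k(F)$ and $f_k\circ H^F=H^F\circ T$ on $I_k(T)$. Its image is thus an invariant curve with endpoints $0$ and $1$. For $F,G\in W_b$, the conjugacy $H^G\circ(H^F)^{-1}$ extends to a bi-Lipschitz, hence quasiconformal, homeomorphism of $\mathbb C$.*

Part (1) of the Main Theorem of [GGY] is contained in (a), parts (2) and (3) in (b) and (c), and part (4) in (d).

## 3. Two lemmas on interval exchanges

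**Lemma 1.** *There are a constant $K$ and a sequence $\omega_m\to0$ such that, for all large $m$ and all $S\in\Lambda$, the towers of $\mathcal R^m$ satisfy $\alpha\le\omega_m$, $q_j\le Kq_{j'}$ and $\alpha q_j\le K$. Moreover,*
$$\Big|\frac1{q_j}\sum_{i<q_j}u(S^ix)-\int u\Big|\le\omega_m\qquad(x\in\alpha I'_j)$$
*for every real function $u$ that is bounded by $1$ and $1$-Lipschitz on each $I_k$.*

*Proof.* The matrix of a given number of steps is locally constant on $\Lambda$. By (P) and compactness, there are $p$ and $K$ such that the matrix $B$ of $p$ steps has entries in $[1,K]$ everywhere on $\Lambda$. By (2), every $p$ steps divide $\alpha$ by at least $d$. If the return times at level $m$ are $q$, those at level $m+p$ are $Bq$, so their ratios are at most $K$. The bound $\alpha q_j\le K$ then follows from (2).

Let $o_m\le2$ be the diameter of the set of all the averages in the statement, over all $j$ and $x$. Two averages in the same tower differ by at most $\alpha$. An average at level $m+p$ is a convex combination of averages at level $m$, in which the $k$-th tower has total weight at least $q_k/(K\sum_iq_i)$. These lower bounds are the same for all averages, and they add up to $1/K$. Hence
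$$o_{m+p}\le(1-1/K)\,o_m+\alpha,$$
with $\alpha$ taken at level $m$. So $o_m\to0$ uniformly. Since the floors tile $[0,1)$, the integral $\int u$ is a weighted mean of the averages. ∎

If an interval $J$ lies in a single $I_k$, we call the passage from $J$ to $S(J)$, or from $S(J)$ to $J$, a *move*.

**Lemma 2.** *Fix $N$, and let $[0,\alpha)$ be the inducing interval of $\mathcal R^N$. There are $\delta>0$ and $M$ such that, for every $S\in\Lambda$, every interval $J\subset[0,1)$ with $|J|<\delta$ can be brought into $[0,\alpha)$ by at most $M$ moves.*

*Proof.* Fix $(S,x)\in\Lambda\times[0,1]$. If $0<x<1$, then by (K) either the forward orbit $x,Sx,\dots$ or the backward orbit $S^{-1}x,S^{-2}x,\dots$ stays in the interiors of the $I_k$. If $x=0$ or $x=1$, the same holds for the forward orbit of $S(0)$ or of $S(1^-)=S(a_{d^*})$, respectively. In each case the orbit is dense, so it enters $(0,\alpha)$.

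Thus finitely many moves bring a neighbourhood of $x$, intersected with $[0,1)$, into $[0,\alpha)$. If this neighbourhood is small, the same moves work for all IETs near $S$. Take a finite subcover of $\Lambda\times[0,1]$ and a Lebesgue number for it. ∎

## 4. The derivative of renormalization

**The operator.** Take $N$ so large that $\alpha(1+\varepsilon)\le\varepsilon/4$ on $\Lambda$. Fix $S\in\Lambda$. For real $F$ near $S$, the length $\alpha_F$ of the inducing interval and the marked points of the induced map are images of marked points of $F$ under fixed compositions of branches and their inverses. The same formulas define them holomorphically for complex $F$ near $S$.

Let $I_{k_0},I_{k_1},\dots$ be the intervals visited by the $j$-th tower, and put
$$\phi^F_{j,i}(z)=f_{k_{i-1}}\circ\dots\circ f_{k_0}(\alpha_Fz),\qquad 0\le i\le q_j.$$
The map $\phi^S_{j,i}$ is affine with slope $\alpha$ and sends $I'_j$ into $[0,1]$. So it sends $U_\varepsilon$ into $U_{\varepsilon/4}$. Therefore $\phi^F_{j,i}\in\mathcal B$ is defined and holomorphic in $F$ near $S$. The $j$-th branch of $RF$ is $\alpha_F^{-1}\phi^F_{j,q_j}$.

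By compactness, all these maps are defined and bounded on neighbourhoods of uniform size. Holomorphic identities valid for real $F$, such as (1) for $RF$, remain valid for complex $F$.

**The boundary is preserved.** The number $e^{-b_\gamma}$ is the multiplier of the composition, around the cycle $\gamma$, of the germs $f_{i^*+1}^{-1}\circ f_i:a_i\mapsto a_{i^*}$.

Let $\tau(k)=d$, and consider a real Rauzy step in which $I_d$ is longer than $F(I_k)$. It replaces $f_k$ by $\tilde f_k=f_d\circ f_k$. The new cyclic compositions are obtained from the old ones by writing $\tilde f_k$ for $f_d\circ f_k$, and $\tilde f_k^{-1}\circ f_d$ for $f_k^{-1}$. So the multipliers do not change. The other type of step reduces to this one on passing to $F^{-1}$, and rescaling does not affect multipliers. Labelling the cycles accordingly along the orbit of $T$, we have $b(RF)=b(F)$.

**Coordinates.** Let $z_k$ be the midpoint of $I_k(S)$. For $F$ near $S$, write
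$$f_k(z)=c_k+e^{\rho_k}z+w_k(z),\qquad w_k(z_k)=w_k'(z_k)=0.$$
The relations (1) determine the $c_k$ and leave one equation on $(\lambda,\rho,w)$, namely $\sum_k(f_k(a_k)-f_k(a_{k-1}))=1$. At $S$, this equation linearizes to $\int u=0$, where $u=\rho+w'$. The differential of $b$ is $\partial u$, and its components add up to $-\int w''$.

The map $\rho\mapsto(\partial\rho,\int\rho)$ sends $\mathbb C^d$ onto $\mathbb C^s_0\times\mathbb C$. Indeed, $\partial\mathbf 1_{[0,a_i)}=[0]-[i]$, where $[i]$ is the basis vector of the cycle containing $i$. These vectors span $\mathbb C^s_0$, and $i=0^*>0$ gives a function with zero boundary and positive integral. In particular, the kernel $V_S$ depends continuously on $S$.

Let $Z_S$ be the space of those $w$ with $\int w''=0$. Let $\pi\rho$ be the orthogonal projection of $\rho$ to $V_S$, and put $(\pi w)_k=w_k-\frac12(z-z_k)^2\int w''$. Then $F\mapsto(X,b(F))$, with
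$$X=(\lambda-\lambda(S),\ \pi\rho,\ \pi w)\in E_S:=\mathbb C_0^d\oplus V_S\oplus Z_S,$$
is a holomorphic chart at $S$. To invert its differential, first recover $w$ from $\pi w$ and $\sum_\gamma(\partial u)_\gamma$, and then recover $\rho$ from $\pi\rho$, $\partial\rho$ and $\int\rho$. These charts respect the real structure. By compactness, their sizes and bounds are uniform on $\Lambda$.

**Lemma 3.** *The derivative $L:E_S\to E_{RS}$ of $R|_{\mathcal M^0}$ is block upper triangular. Its middle diagonal block is $A|_{V_S}$. The inverse of the first diagonal block and the last diagonal block both have norm $O(\omega_N)$, with a constant independent of $S$ and $N$.*

*Proof.* By the chain rule, $\log(RF)_j'=\sum_{i<q_j}(\log f'_{k_i})\circ\phi^F_{j,i}$. Since $\log f_k'\equiv0$ at $S$, the derivative sends $u=\rho+w'$ to
$$\hat u_j=\sum_{i<q_j}u_{k_i}\circ\phi^S_{j,i}.\tag{3}$$
A tangent vector to $\mathcal M^0$ has $w\in Z_S$, and it has $\rho\in V_S$ if $w=0$. By (3), $w=0$ implies $\hat w=0$ and $\hat\rho=A\rho$. This gives the triangular form and the middle block.

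For the last block, differentiate (3):
$$\hat w_j''(z)=\alpha\sum_{i<q_j}w''_{k_i}\big(\phi^S_{j,i}(z)\big).$$
By Cauchy's estimates, $w''$ and $w'''$ are $O(\|w\|)$ on $U_{\varepsilon/4}$. For $z\in I'_j$, the sum is a Birkhoff sum of a function with integral zero. So $\hat w_j''(z)=O(\omega_N\|w\|)$ by Lemma 1. Moving $z$ anywhere in $U_\varepsilon$ changes the right side by $O(\alpha^2q_j\|w\|)=O(\omega_N\|w\|)$. Integrating twice gives $\|\hat w\|=O(\omega_N\|w\|)$.

By (2), the inverse of the first block is the derivative at $\lambda'$ of $\Psi(\nu)=A^t\nu/\sum_jq_j\nu_j$, and
$$\Psi(\nu)_k-\lambda_k=\frac{\sum_j(A_{jk}-q_j\lambda_k)(\nu_j-\lambda'_j)}{\sum_jq_j\nu_j}.$$
Lemma 1 with $u=\mathbf 1_{I_k}$ gives $|A_{jk}-q_j\lambda_k|\le q_j\omega_N$. Hence $\|D\Psi(\lambda')\|\le dK\omega_N$. For use in Section 7, we note that also
$$|\Psi(\nu)-\lambda|\le dK\omega_N|\nu-\lambda'|\tag{4}$$
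for every probability vector $\nu$. ∎

## 5. Stable manifolds: proof of (a) and (b)

Let $V_{T_n}=V^u_n\oplus V^s_n$ be the splitting from (H), and put
$$E^u_n=\mathbb C^d_0\oplus V^u_n,\qquad E^s_n=V^s_n\oplus Z_{T_n}.$$
Then $\dim E_n^u=l+d-1$. Let $L_n$ be the derivative from Lemma 3 at $T_n$, and let $D_n=D_n^u\oplus D_n^s$ be its block diagonal part. On $E_{T_n}$ use the norm
$$\|(\dot\lambda,\rho,w)\|=\max\big(t^2|\dot\lambda|,\ t|\rho^u|,\ t|\rho^s|,\ \|w\|\big).$$

By Lemma 3 and (H), for every large $N$ the numbers $\|D^s_n\|$, $\|(D^u_n)^{-1}\|$ and $dK\omega_N$ are at most $1/4$, whatever $t>0$ is. Fix such an $N$. The off-diagonal blocks have norm $O(t)$ as $t\to0$, so we can fix $t$ with $\|L_n-D_n\|\le1/8$ for all $n$.

In our charts, $R$ has the form
$$(X,b)\mapsto\big(D_nX+e_n(X,b),\ b\big),\qquad e_n(0,0)=0.$$
By Cauchy's estimates, for every small $r$ there is $\beta\in(0,r)$ such that, on $\{\|X\|\le r,\ |b|<\beta\}$, each $e_n$ is $\frac14$-Lipschitz in $X$ and satisfies $\|e_n\|\le r/2$. Put $\mathcal O_n=\{\|X\|<r,\ |b|<\beta\}$.

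**The manifolds.** Fix $\xi\in E_0^s$ with $\|\xi\|<r$. A sequence $(X_n)$ is an orbit with $X_0^s=\xi$ exactly when
$$X^s_0=\xi,\qquad X^s_{n+1}=D^s_nX^s_n+e^s_n(X_n,b),\qquad X^u_n=(D^u_n)^{-1}\big(X^u_{n+1}-e^u_n(X_n,b)\big).$$
The right sides define a $\frac12$-contraction of the closed $r$-ball in the space of bounded sequences into its interior. Its unique fixed point is the uniform limit of the iterates of $0$. It is therefore holomorphic in $(\xi,b)$, and real for real $(\xi,b)$. Thus $W_b$ is the graph of the holomorphic map $\xi\mapsto X_0^u(\xi,b)$. For real $b$, its real points form the graph over the real $\xi$.

**Convergence.** Let $\zeta_n$ be the difference of two orbits starting in $W_b$. Then
$$\|\zeta^s_{n+1}\|\le\tfrac12\|\zeta_n\|,\qquad\|\zeta^u_{n+1}\|\ge4\|\zeta^u_n\|-\tfrac14\|\zeta_n\|.$$
Consequently
$$\|\zeta^s_n\|\le2\|\zeta^u_n\|\quad\Longrightarrow\quad\|\zeta^u_{n+1}\|\ge3\|\zeta^u_n\|\ge3\|\zeta^s_{n+1}\|.\tag{5}$$
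A nonzero difference that enters this cone stays in it and grows without bound. Since $\zeta_n$ is bounded, we must have $\|\zeta_n^u\|\le\frac12\|\zeta_n^s\|$ for all $n$. Hence $\|\zeta_{n+1}\|\le\frac12\|\zeta_n\|$. This proves (b).

**Hyperbolicity.** The derivatives along an orbit starting in $W_b$ are within $1/4$ of $D_n$, so the two preceding arguments apply to them as well. The vectors at time $n$ with bounded forward orbit therefore form a linear graph over $E^s_n$ of slope at most $1/2$. These graphs are invariant and are contracted by $1/2$ at each step.

By (5), the successive images of $E_0^u$ are expanded by $3$ at each step, and they are graphs over $E^u_n$ of slope at most $1/3$. The two graphs are complementary, with uniformly bounded projections. This proves (a). ∎

## 6. Conjugacies: proof of (c) and (d)

Let $F,G\in W_b$. Write $F_n=R^nF$, with branches $f_{n,k}$, and $G_n=R^nG$. By Section 5,
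$$\|F_n-T_n\|,\ \|G_n-T_n\|\le\eta,\qquad\|F_n-G_n\|\le2^{-n}\eta,$$
where $\eta$ can be made as small as we like by decreasing $r$. From now on, implied constants depend only on $\Lambda,T,\varepsilon$ and $N$. The scales $\alpha_n=\alpha_{T_n}$ lie in a fixed interval $[\alpha_*,1/4]$ with $\alpha_*>0$.

### Step 1. Construction

Let $\Omega$ be the closure of $U_{\varepsilon/2}$. It is convex. For small $\eta$, each $\phi^{F_n}_{j,i}$ is a $\frac12$-contraction of $\Omega$ into itself. Since the floors tile $[0,1)$, the contraction principle gives a unique sequence of functions $H_n=H_n^F:[0,1)\to\Omega$ such that
$$H_n\circ\phi^{T_n}_{j,i}=\phi^{F_n}_{j,i}\circ H_{n+1}\quad\text{on }I_j(T_{n+1}),\qquad0\le i<q_j.\tag{6}$$
No continuity is claimed yet. The $H_n$ are real if $F$ is real, and $H^T_n=\mathrm{id}$. From (6),
$$\|H^F_n-H^G_n\|\le\tfrac12\|H^F_{n+1}-H^G_{n+1}\|+O(\|F_n-G_n\|),$$
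and the same holds with $T$ in place of $G$. Therefore
$$\|H^F_n-\mathrm{id}\|=O(\eta),\qquad\|H^F_n-H^G_n\|=O(2^{-n}\eta).\tag{7}$$
We take $\eta$ so small that $\|H_n-\mathrm{id}\|\le\delta/8$, where $\delta<1$ comes from Lemma 2.

We claim that
$$H_n(\alpha_nx)=\alpha_{F_n}H_{n+1}(x),\qquad H_n\circ T_n=f_{n,k}\circ H_n\ \text{ on }I_k(T_n).\tag{8}$$
The first identity is (6) with $i=0$. The second follows from (6) on every floor except the top ones. At a point $\phi^{T_n}_{j,q_j-1}(y)$ of a top floor, the difference of its two sides is
$$\alpha_{F_n}\big(H_{n+1}(T_{n+1}y)-f_{n+1,j}(H_{n+1}(y))\big).$$
So the supremum of the error at level $n$ is at most half of that at level $n+1$. The errors are bounded, hence zero.

### Step 2. The product formula

Put $\Delta_n(x,y)=H_n(x)-H_n(y)$. By (8), applying a move to $x$ and $y$ multiplies or divides $\Delta_n(x,y)$ by a divided difference
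$$f_{n,k}[z,z']=\int_0^1f'_{n,k}\big((1-v)z+vz'\big)\,dv,$$
evaluated at two values of $H_n$. On $\Omega\times\Omega$, this function is $1+O(\eta)$ and is uniformly Lipschitz.

Let $J=J_0\subset[0,1)$ be a nondegenerate interval. As long as $|J_i|<\delta$, use Lemma 2 for $T_i$ to bring $J_i$ into $[0,\alpha_i)$, and divide by $\alpha_i$ to obtain $J_{i+1}$. Stop at the first $n=n(J)$ with $|J_n|\ge\delta$. Then
$$\delta\alpha_*^n\le|J|\le4^{-n}.\tag{9}$$
For $x,y\in J$, let $x_i,y_i$ be the corresponding points of $J_i$. By (8), we have $\Delta_i(x_i,y_i)=\mu_i(x,y)\,\Delta_{i+1}(x_{i+1},y_{i+1})$. Here $\mu_i$ is $\alpha_{F_i}$ times a product of at most $M$ divided differences or their reciprocals. Thus
$$\boxed{\ \Delta_0(x,y)=\Delta_n(x_n,y_n)\prod_{i<n}\mu_i(x,y).\ }\tag{10}$$
The moves depend only on $T$ and $J$, so they are the same for $F$ and $G$. The factors have three properties.

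1. *Size.* We have $\mu_i=\alpha_i(1+O(\eta))$, so $\alpha_*/2\le|\mu_i|\le1/2$.
2. *Distortion.* The oscillation of $\log\mu_i$ on $J\times J$ is $O(2^{i-n})$. Indeed, property 1 gives $\operatorname{diam}H_i(J_i)=O(2^{i-n})$. This bound persists through the at most $M$ moves of $J_i$, and the divided differences are Lipschitz.
3. *Comparison.* We have $\log(\mu^G_i/\mu^F_i)=O(2^{-i}\eta)$. This follows from (7) and $\|F_i-G_i\|\le2^{-i}\eta$.

The construction can start at any level in place of $0$, with the same constants.

### Step 3. The invariant curve

Take $J=[x,y]$. Then $|x_n-y_n|\ge\delta$, so (10) and property 1 give
$$\tfrac\delta2(\alpha_*/2)^n\le|\Delta_0(x,y)|\le2\cdot2^{-n}.\tag{11}$$
By (9) and (11), $H_0$ is injective, and both it and its inverse are Hölder. So it extends to an embedding $H^F$ of $[0,1]$. The same holds for every $H_n$.

Next let $0<|x-y|\le|x-z|$, and let $J$ be the convex hull of the three points. Then $|x_n-z_n|\ge\delta/2$. Hence $|\Delta_n(x_n,z_n)|\ge\delta/4$, while $|\Delta_n(x_n,y_n)|\le2$. By property 2, the products in (10) for $(x,y)$ and for $(x,z)$ have bounded ratio. Therefore
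$$|H^F(x)-H^F(y)|\le C\,|H^F(x)-H^F(z)|.$$
So $H^F$ is quasisymmetric. (For embeddings of an interval in the plane, this three-point condition is equivalent to the definition by a distortion function [H, Theorem 10.19].)

It remains to match the marked points. For $k\ge1$, the point $a_k(T_n)$ is the right endpoint of a floor, say $a_k(T_n)=\phi^{T_n}_{j,i}(a_j(T_{n+1}))$. The same identity holds for all real GIETs near $T_n$, because their floors tile each $I_k$ in the same order. By analytic continuation it holds for $F_n$. Also $H_n(0)=\alpha_{F_n}H_{n+1}(0)$. By (6) and continuity, the error
$$\max_{0\le k\le d}|H_n(a_k(T_n))-a_k(F_n)|$$
is thus at most half of the same error at level $n+1$. Being bounded, it vanishes. Together with (8), this proves the assertions about $H^F$ in (d).

### Step 4. Regularity of the conjugacy

Put $h=H^G\circ(H^F)^{-1}$. Its difference quotients are the ratios $\Delta_0^G/\Delta_0^F$.

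Divide (10) for $G$ by (10) for $F$, with $J=[x,y]$. By property 3, the $i$-th factor is $1+O(2^{-i}\eta)$. The factor $\Delta^G_n/\Delta^F_n$ is $1+O(2^{-n}\eta)$ by (7), because $|\Delta^F_n(x_n,y_n)|\ge\delta/2$. Hence $\Delta^G_0/\Delta^F_0=1+O(\eta)$. Starting at level $m$ instead, we obtain
$$\Delta^G_m(x,y)/\Delta^F_m(x,y)=1+O(2^{-m}\eta)\qquad\text{for all }x\ne y\text{ and all }m\ge0.\tag{12}$$

The case $m=0$ says that $h-\mathrm{id}$ is $O(\eta)$-Lipschitz on the invariant curve of $F$. A real $c$-Lipschitz function $g$ on a subset of $\mathbb C$ extends to $\mathbb C$, with the same constant, by the formula $\inf_y\,(g(y)+c|z-y|)$. Apply this to the real and imaginary parts of $h-\mathrm{id}$. For small $\eta$, this extends $h$ to the identity plus a $\frac12$-contraction. Such a map is an orientation-preserving bi-Lipschitz homeomorphism of $\mathbb C$. This proves (d).

Finally, let $J\subset[0,1)$ be any nondegenerate closed interval, and let $n=n(J)$. By (10) and (12), for all distinct $x,y\in J$,
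$$\log\frac{\Delta_0^G(x,y)}{\Delta_0^F(x,y)}=\sum_{i<n}\log\frac{\mu^G_i(x,y)}{\mu^F_i(x,y)}+O(2^{-n}).$$
Use property 2 for $i\le n/2$ and property 3 for $i>n/2$. This shows that the left side oscillates by $O(2^{-n/2})$ as $x$ and $y$ range over $J$. Define $\kappa>0$ by $(\alpha_*/2)^\kappa=2^{-1/2}$. By (11), the oscillation is $O\big((\operatorname{diam}H^F(J))^\kappa\big)$.

If $F$ and $G$ are real, then $H^F$ and $H^G$ are increasing homeomorphisms of $[0,1]$, and $h$ conjugates $F$ to $G$. We have shown that the difference quotients of $h$ on any interval $Y$ are close to $1$ and differ from one another by $O(|Y|^\kappa)$. So $h'$ exists everywhere, is close to $1$, and is $\kappa$-Hölder. This proves (c) and completes the proof of the Theorem. ∎

## 7. Complement: the stable manifold is the whole local conjugacy class

The introduction of [GGY] says that the stable manifolds coincide with smooth rigidity classes. Part (c) is one inclusion. The other is not argued there, so we add it. The proof uses Denjoy's distortion estimate and a shadowing argument for slopes, in the spirit of [GU1].

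**Proposition.** *If a real GIET $F$ is sufficiently close to $T$ and is $C^1$-conjugate to a real $G\in W_b$, then $F\in W_b$.*

*Proof.* The conjugacy preserves multipliers and the Rauzy path. So $b(F)=b$, and the interval maps $F_n=R^nF$ exist for all $n$, with the same matrices $A_n$ as $T_n$. Put $\theta=\|F-T\|$.

The floors of a tower are disjoint. Hence $\log F_n'$ oscillates by at most $\int|F''/F'|=O(\theta)$ on each $I_k(F_n)$. Let $\rho_n\in\mathbb R^d$ list its values at the left endpoints. Then
$$\rho_0=O(\theta),\qquad\rho_{n+1}=A_n\rho_n+O(\theta),\qquad\partial\rho_n=b(F)+O(\theta)=O(\theta).$$
The sequence $\rho_n$ is bounded, because $F$ is $C^1$-conjugate to $G$.

By (2), the bounded numbers $v_n=\langle\lambda(T_n),\rho_n\rangle$ satisfy $v_n=\alpha_nv_{n+1}+O(\theta)$. So $v_n=O(\theta)$, and $\rho_n$ is within $O(\theta)$ of $V_{T_n}$. Project it to $V_{T_n}$ and apply (H), iterating forward for the stable component and backward for the unstable one. This gives $\rho_n=O(\theta)$ uniformly in $n$.

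Thus $F_n'=1+O(\theta)$. Adding up the lengths of floors gives $\lambda(F_n)=\Psi_n(\lambda(F_{n+1}))+O(\theta)$, where $\Psi_n$ is the map $\Psi$ at $T_n$. By (4), it follows that $\lambda(F_n)-\lambda(T_n)=O(\theta)$.

For small $\theta$ we have $F\in\mathcal O_0$. Suppose that $F_n\in\mathcal O_n$. The stable coordinate of $F_{n+1}$ has norm at most $r/4+r/2$. Its unstable coordinate depends only on its lengths and on $\log F'_{n+1}$ at the points $z_k$, so it is $O(\theta)$. Hence $F_{n+1}\in\mathcal O_{n+1}$ if $\theta$ is small. By induction, $F\in W_b$. ∎
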